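\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\St}{{\sc STP[1,2]}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{\bf A 1.215 Approximation Algorithm for\\
Steiner Trees with Distances One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metrics with distances one and two, a minimum Steiner tree can be
approximated within $17/14+\varepsilon$, and hence within $1.215$, in
deterministic polynomial time. The best ratio known before was $1.25$.
\end{abstract}

\section{Introduction}

The Steiner Tree Problem remains MAX SNP-hard when every distance is 1 or 2
\cite{BP}. The approximation ratio for this case went from $4/3$ \cite{BP} to
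$1.279$ \cite{RZ}, and then to the $1.25$ of Berman, Karpinski and Zelikovsky
\cite{BKZ}, which to our knowledge has not been improved since. We lower it to
$17/14+\varepsilon$, where $17/14=1.2142\ldots$. The later ratio
$\ln 4+\varepsilon$ for general metrics \cite{BGRS,TZ} exceeds $1.25$. The
ratio $73/60+\varepsilon\approx1.217$ of \cite{BGRS} applies only to
quasi-bipartite instances, and our bound is below it as well. The running time
is a polynomial of very large degree.

Two known techniques are combined. The first is the iterated randomized
rounding of Byrka, Grandoni, Rothvo{\ss} and Sanit\`a \cite{BGRS}. Our
designated terminals are a form of their witness trees, and our derandomization
follows theirs. The second is the semi-local optimization of Duh and F\"urer
\cite{DF}, which builds on work of Halld\'orsson \cite{H}. We run it with
graphic matroid parity in place of matching. Matroid parity was applied to
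Steiner trees in \cite{PS}, and a maximum packing of 3-stars is one of the
phases in \cite{BKZ}. What is new is that the rounding grows a single tree and
is stopped early, so that a packing algorithm can finish the job more cheaply.
This calls for a new potential, because the cost of finishing is not submodular.

\section{Definitions and Notation}

An instance of \St\ is a graph $G=(V,E)$ with a set $R\subseteq V$ of
\emph{terminals}. A pair of vertices costs 1 if it belongs to $E$, and 2
otherwise. We look for a cheapest set of pairs that connects $R$. Let $m$ be the
optimum cost, let $n=|R|-1\ge1$, and fix a \emph{root} $r\in R$.

Form a graph $H$ from $G$ by adding, for each pair $\{u,v\}\subseteq V$, a new
vertex adjacent to $u$ and $v$ only. The new vertices are called \emph{links},
and all non-terminals of $H$ are called \emph{connectors}. A set $S$ of
connectors is \emph{feasible} if $R$ lies in one component of $H[R\cup S]$.

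\begin{lemma}\label{conn}
A feasible set $S$ yields a solution of cost at most $n+|S|$. Conversely, $H$
has a tree $T^*$ that contains $R$ and has $m$ edges and $m-n$ connectors.
\end{lemma}

\begin{proof}
Take a tree in $H[R\cup S]$ that contains $R$ and whose leaves are terminals. It
has at most $n+|S|$ edges. Replace the two edges at each link by the
corresponding pair. For the converse, subdivide every pair of cost 2 in an
optimum tree by its link.
\end{proof}

Our algorithm \emph{buys} connectors, and it maintains a set
$U\subseteq R\setminus\{r\}$ of \emph{open} terminals. The other terminals are
\emph{closed}; they are connected to $r$ through terminals and bought
connectors. For $X\subseteq U$, let $c_U(X)$ be the least size of a set $S$ of
connectors such that $H[R\cup S]$ joins every terminal of $X$ to a closed
terminal. Links to $r$ show that $c_U(X)\le|X|$. So for sets $X$ of bounded size
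an optimal $S$ can be found by enumeration.

The algorithm has two constant integer parameters, $k$ and $N$. We also fix
\[
\delta=\tfrac3{14},\qquad p=\tfrac38,\qquad L=\ln\tfrac1p=0.980829\ldots,
\qquad \eta=L/N .
\]

\section{Analyzing Iterated Rounding}\label{round}

In this section we describe the rounding procedure and a general way to bound
its cost. Let $\LP(U)$ be the value of the linear program
\[
\min\sum_X c_U(X)\,z_X\quad\mbox{subject to}\quad
\sum_{X\ni u}z_X=1\ \ (u\in U),\qquad z\ge0,
\]
where $X$ ranges over the nonempty subsets of $U$ with at most $2k$ elements.
We start with $U=R\setminus\{r\}$ and perform the following round $N$ times.

\medskip\noindent
\fbox{\parbox{0.96\textwidth}{
\begin{description}
\item[Solving:] Compute an optimal basic solution $z$ for the current $U$.
\item[Sampling:] Sample each set $X$ with probability $\eta z_X$, pairwise
independently.
\item[Buying:] For each sampled $X$, buy $c_U(X)$ connectors that join it to the
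closed terminals. Then remove all sampled sets from $U$.
\end{description}}}
\medskip

The sampling is implemented as follows. Fix a prime $Q$ with
$nN^2<Q\le2nN^2$. Number the at most $n$ sets with $z_X>0$, and give each a
probability $\pi_X\ge0$ that is a multiple of $1/Q$ and lies in
$[\eta z_X-2/Q,\ \eta z_X]$. Draw $\xi,\zeta$ uniformly from $\mathbb Z_Q$, and
sample the $i$-th set $X$ if $(\xi+i\zeta)\bmod Q<Q\pi_X$. The whole procedure
has $Q^{2N}$ equally likely runs, which is a polynomial number.

In the analysis, time is a variable $x$ that grows from $p$ to 1. After $i$
rounds it equals $x_i=pe^{i\eta}$. We write $D=x\,\partial/\partial x$.

An \emph{account} consists of a set $Z$ of at most $2k$ terminals and two
functions on the subsets of $Z$: a \emph{running cost} $f$ and a \emph{final
cost} $\theta$. They are evaluated on the open terminals of $Z$.
We say that a function $\Psi(U,x)$ \emph{has weights} at time $x$ if for every
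$U\subseteq Z$ there are reals $\beta_u$, $u\in U$, such that
\begin{align}
\Psi(U,x)-\Psi(U\setminus X,x)&\ge\sum_{u\in X}\beta_u
\quad\mbox{for all }X\subseteq U,\label{w1}\\
\sum_{u\in U}\beta_u&\ge f(U)+D\Psi(U,x).\label{w2}
\end{align}
A \emph{potential} for the account is a function $\Psi$ such that
\begin{itemize}
\item $\Psi$ is piecewise smooth in $x\in[p,1]$, and continuous except for at
most one time, at which it may jump down;
\item $\Psi$ has weights at all but finitely many times;
\item $\Psi(U,1)\ge\theta(U)$.
\end{itemize}
The \emph{price} of the account is $\Psi(Z,p)$.

\begin{lemma}\label{pay}
Consider $M$ accounts whose running costs, potentials and derivatives of
potentials are bounded by a constant depending only on $k$. Suppose that
$\LP(U)\le\gamma+\sum f(U\cap Z)$ for all $U$, with the sum over all accounts.
Then the expected number of connectors bought in the $N$ rounds, plus the
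expected sum of the final costs, is at most the sum of the prices plus
$\gamma L+O(M/N)$. The hidden constant depends only on $k$.
\end{lemma}

\begin{proof}
Fix an account and the round from $x_i$ to $x_{i+1}$. Condition on the set $U$
at its start, and let $U'$ be the set at its end. We suppress the intersection
with $Z$. Put
\[
\Lambda(x)=\sum_X z_X\bigl(\Psi(U,x)-\Psi(U\setminus X,x)\bigr).
\]
Only the sets that meet $Z$ contribute, and their $z$-values add up to at most
$2k$. By (\ref{w1}), (\ref{w2}) and the equations of the program,
$\Lambda(x)\ge f(U)+D\Psi(U,x)$. If the round contains no jump, integrating
against $dx/x$ gives
\[
\eta f(U)+\Psi(U,x_{i+1})-\Psi(U,x_i)\le\eta\Lambda(x_{i+1})+O(\eta^2).
\]
Let $Y$ be the number of sampled sets that meet $Z$. The drop
$\Psi(U,x_{i+1})-\Psi(U',x_{i+1})$ differs by $O(Y(Y-1))$ from the sum of the
drops that the sampled sets would cause one at a time. Pairwise independence
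gives $\E\,Y(Y-1)\le(2k\eta)^2$. Using $\pi_X$ in place of $\eta z_X$ adds an
error of $O(n/Q)=O(\eta^2)$. So the expected drop is
$\eta\Lambda(x_{i+1})+O(\eta^2)$, and
\[
\eta f(U)+\E\,\Psi(U',x_{i+1})\le\Psi(U,x_i)+O(\eta^2).
\]
In a round that contains the jump, the same inequality holds with error
$O(\eta)$. Indeed, the jump is downward, and the passing of time and the
sampling change $\Psi$ by $O(\eta)$ in expectation. Finally, a round buys at
most $\eta\,\LP(U)$ connectors in expectation. Sum over the rounds and the
accounts.
\end{proof}

For submodular costs, a potential is obtained by pretending that terminals
close independently. Let $U_y$ be the random set that keeps each element of $U$
independently with probability $y$.

\begin{lemma}\label{indep}
Let $f$ and $\theta$ be submodular, and let $p<x^*\le1$. Then
\[
\Psi(U,x)=\int_{x/x^*}^1\E f(U_y)\,\frac{dy}y+\E\,\theta(U_{x/x^*})
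\]
has weights at every $x<x^*$, and $\Psi(U,x^*)=\theta(U)$.
\end{lemma}

\begin{proof}
The function $\Psi(\cdot,x)$ is submodular, so the marginal values
$\beta_u=\Psi(U,x)-\Psi(U-u,x)$ satisfy (\ref{w1}). For any set function $g$,
multilinearity in the inclusion probabilities gives
\[
\sum_{u\in U}\bigl(\E g(U_y)-\E g((U-u)_y)\bigr)=y\frac{d}{dy}\E g(U_y).
\]
Hence
$\sum_u\beta_u=f(U)-\E f(U_{x/x^*})+D\,\E\,\theta(U_{x/x^*})=f(U)+D\Psi(U,x)$.
\end{proof}

\section{A $17/14+\varepsilon$ Approximation Algorithm for \St}

When the rounding is over, we merge all closed terminals into $r$. A
\emph{block} is a set of three or four elements of $U\cup\{r\}$ that are all
adjacent to one connector. Its \emph{rank} is its size minus one. A
\emph{packing} is a family of blocks that becomes a forest, without parallel
edges, when each block is replaced by a spanning tree on its elements. The rank
of a packing is the sum of the ranks of its blocks.

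\medskip\noindent
\fbox{\parbox{0.96\textwidth}{
\begin{enumerate}
\item Contract edges of $G$ between terminals until none is left.
\item Perform the $N$ rounds of Section \ref{round}.
\item Find a packing of maximum rank and buy one connector for each block. Join
each remaining component to $r$ by a link.
\end{enumerate}
Try all $Q^{2N}$ runs of Phase 2, and return the best solution.}}
\medskip

Phase 3 relies on graphic matroid parity \cite{L,GS}: given a multigraph whose
edges are grouped in pairs, one can find in polynomial time a largest set of
pairs whose union is a forest. The next lemma is a graphic analogue of the
minimization of singletons in \cite{DF}.

\begin{lemma}\label{pack}
A packing of maximum rank can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $\cal X$ be a packing of blocks of size four. We can find the best packing
whose blocks of size four are exactly $\cal X$: contract $\cal X$, view each
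block of size three as a pair of edges, and solve matroid parity. Start with
${\cal X}=\emptyset$. As long as adding one block to $\cal X$, or deleting one,
increases the resulting rank, do so. There are at most $n$ such moves.

Suppose that we stop at a packing $\cal A$, while a packing $\cal B$ has larger
rank. In both packings, replace each block by a star on its elements. Add
\emph{single} edges to obtain spanning trees $A$ and $B$ on $U\cup\{r\}$. Then
$B$ has fewer single edges than $A$. We treat $A$ and $B$ as disjoint edge sets,
and we call each star and each single edge a \emph{group}.

In a spanning tree $F\subseteq A\cup B$, an edge is \emph{lonely} if no other
edge of its group is in $F$. Any two or three edges of a star span a block. So
the edges of $F$ that are not lonely give a packing, whose rank is $|U|$ minus
the number of lonely edges. Starting from $F=A$, we maintain three invariants:
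\begin{enumerate}
\item[(a)] $F$ has as many lonely edges as $A$;
\item[(b)] the groups with three edges in $F$ are those of $\cal X$;
\item[(c)] every lonely edge in $F\cap B$ is a single edge of $B$.
\end{enumerate}
By (a) and (c), $F$ has a lonely edge from $A$. Remove it, and reconnect the
tree by an edge $e\in B$.

\smallskip\noindent{\bf Case 1:} $e$ is single. The invariants are preserved.

\noindent{\bf Case 2:} the group of $e$ already had edges in $F$. By (c) it had
two. The number of lonely edges drops, and $\cal X$ gains one block.

\noindent{\bf Case 3:} otherwise. Add a second edge from the group of $e$. This
closes a cycle. As $B$ is acyclic, the cycle contains an edge $e'\in A$, which
we remove.

\noindent{\bf Case 3.1:} $e'$ was lonely. The number of lonely edges drops, and
$\cal X$ is unchanged.

\noindent{\bf Case 3.2:} the group of $e'$ had three edges in $F$. The number of
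lonely edges drops, and $\cal X$ loses one block.

\noindent{\bf Case 3.3:} the group of $e'$ had two edges in $F$. The other one
becomes lonely, and the invariants are preserved.
\smallskip

Every step enlarges $F\cap B$, so Case 2, 3.1 or 3.2 eventually occurs. It
yields a packing of larger rank than $\cal A$ whose blocks of size four differ
from $\cal X$ in at most one block. This contradicts the stopping rule.
\end{proof}

\subsection{Analysis of Phases 1 and 3}

An edge between terminals belongs to some optimum tree. Contracting it lowers
the optimum by at least 1, and restoring it costs 1. So Phase 1 preserves any
approximation ratio, and from now on no two terminals are adjacent.

Root the tree $T^*$ of Lemma \ref{conn} at $r$. We cut it into edge-disjoint
subtrees, called \emph{pieces}. While at least $k$ edges remain, take a lowest
vertex with at least $k$ edges below it. Each branch hanging from this vertex
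has at most $k$ edges, so some of these branches together have between $k$ and
$2k-1$ edges. Remove them as one piece, with this vertex as its \emph{top}. At
most $m/k$ pieces are removed. What is left is one more piece, with top $r$.

An occurrence of a connector in a piece is called a \emph{node}. Only tops
create extra occurrences, so there are at most $m-n+m/k$ nodes. A node $v$
\emph{owns} the $t_v$ terminals immediately below it in its piece. Its
\emph{children} are the $a_v$ nodes immediately below it in its piece. Each
terminal other than $r$ has exactly one owner, so $\sum_v t_v=n$.

Let $j_v$ be the number of open terminals owned by $v$, and define
\[
\theta_t(j)=\left\{\begin{array}{ll}
j&\mbox{if $j\le1$ or $t\le2$,}\\[.5ex]
j/2&\mbox{if $2\le j<t$,}\\[.5ex]
(t+1)/2&\mbox{if $j=t\ge3$.}
\end{array}\right.
\]

\begin{lemma}\label{final}
Phase 3 buys at most $\sum_v\theta_{t_v}(j_v)$ connectors.
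\end{lemma}

\begin{proof}
A packing of rank $\rho$ has at most $\rho/2$ blocks and needs $|U|-\rho$ links.
So it leads to at most $|U|-\rho/2$ connectors. It suffices to exhibit one
packing to which each node $v$ contributes rank $2(j_v-\theta_{t_v}(j_v))$.

If $2\le j_v<t_v$, then $v$ is adjacent to a closed terminal, and so to the
merged root. Split its open terminals into parts of size two or three, and add
$r$ to each part. This gives rank $j_v$. If $j_v=t_v\ge3$, do the same with one
terminal of $v$ in the role of $r$. This gives rank $t_v-1$. The other nodes
contribute nothing. Blocks of different nodes share no element except $r$, so we
have a packing.
\end{proof}

\subsection{Preliminary to the Analysis of Phase 2}

We now bound $\LP(U)$ by running costs. Each node $v$ with $t_v\ge1$ chooses one
of its terminals as its \emph{designated} terminal $w_v$. There are three kinds
of nodes:
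\begin{itemize}
\item $v$ is \emph{fixed} if $t_v\le1$, or if some child of $v$ owns no
terminal;
\item $v$ is \emph{light} if it is not fixed and $t_v=2$; its other terminal is
denoted $w'_v$;
\item $v$ is \emph{heavy} if it is not fixed and $t_v\ge3$.
\end{itemize}
Every child of a light or heavy node has a designated terminal.

A fixed node has running cost $f_v=1$. A heavy node $v$ has running cost $f_v=1$
if it owns an open terminal or the designated terminal of one of its children is
open. Otherwise it has $f_v=0$.

The light nodes of a piece $P$ are treated together. For each light $v$ we give
some terminals a \emph{demand}, which is a set of light nodes:
\begin{itemize}
\item $w'_v$ demands $\{v\}$;
\item $w_v$ demands $v$, and also the parent of $v$ if that is a light node of
$P$;
\item for each child $c$ of $v$ that is not light, $w_c$ demands $\{v\}$.
\end{itemize}
For a set $S$ of light nodes of $P$, an open terminal of $P$ is
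\emph{unserved} if it has a demand from $P$ that is not contained in $S$. The
running cost $f_P(U)$ is the minimum, over $S$, of $|S|$ plus the number of
unserved terminals.

\begin{lemma}\label{lp}
For every $U$,
\[
\LP(U)\le \frac{3m}k+\sum_{v\ \mathrm{fixed\ or\ heavy}}f_v(U)+\sum_Pf_P(U).
\]
\end{lemma}

\begin{proof}
The sets of open terminals owned by the nodes of each piece partition $U$ into
sets of size at most $2k$. It suffices to bound $c_U$ on each of these sets.

Fix a piece $P$. If its top is not $r$, join the top to $r$ with at most three
connectors, counting the top itself. Select all fixed nodes, all heavy nodes
with $f_v=1$, and a set $S$ attaining $f_P(U)$. Also join each unserved terminal
to $r$ by a link. Call a vertex \emph{reached} if it is now joined to a closed
terminal. We show from the top down that all terminals of $P$ and all selected
nodes are reached. The top is reached. Consider a node $v$.

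\smallskip\noindent{\bf Case 1:} $t_v=0$. Either $v$ is the top, or its parent
is a terminal or a fixed node. So $v$ is reached.

\noindent{\bf Case 2:} $t_v\ge1$. If $w_v$ is closed or has a link, it is
reached. Otherwise the rules above select $v$, and they select the parent of $v$
if that is a node of $P$. So $w_v$ is reached in either case. If $v$ is
selected, then $v$ and all its terminals are reached through $w_v$. If $v$ is
not selected, each of its terminals is closed or has a link.
\end{proof}

We open one account for each fixed or heavy node $v$, with running cost $f_v$
and final cost $\theta_{t_v}(j_v)$. We open one account for the light nodes of
each piece $P$, with running cost $f_P$ and final cost $\sum_{v\ \rm light}j_v$.
There are $O(m)$ accounts. Each involves only terminals owned in a single piece.

The next two subsections construct the potentials and divide the prices among
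the nodes. The \emph{excess} of a node $v$ is
\[
e(v)=\mbox{price of $v$}-(1+\delta+\delta t_v).
\]
Our goal is to show that $\sum_ve(v)\le0$.

\subsection{Analysis of Phase 2: At Most Two Terminals}

A fixed node with $t_v\le2$ has constant running cost and linear final cost.
Lemma \ref{indep} with $x^*=1$ gives it the price $L+pt_v$. Hence
\begin{equation}\label{fixed}
e(v)\le-0.233,\quad -0.072,\quad 0.088
\qquad\mbox{for $t_v=0,\ 1,\ 2$, respectively.}
\end{equation}

A light node with exactly one child is called a \emph{relay}. Let $\ell_v$ be
the number of children of $v$ that are relays.

\begin{lemma}\label{light}
The account of the light nodes of a piece has a potential whose price can be
divided among these nodes so that $e(v)$ is bounded as follows.
\[
\begin{array}{c|ccccc}
a_v&0&1&2&3&\ge4\\\hline
e(v)&-0.072&0.009-0.009\,\ell_v&0.047-0.009\,\ell_v&0.067&0.088
\end{array}
\]
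\end{lemma}

\begin{proof}
We write $[\,\cdot\,]$ for the indicator of a condition. A terminal $u$ with
demand $W$ contributes $[u\in U]-[u\in U\mbox{ and }W\subseteq S]$ to the
quantity minimized in $f_P(U)$. The indicator of a conjunction is supermodular,
so this quantity is submodular in the pair $(U,S)$. Minimizing over $S$
preserves submodularity. So $f_P$ is submodular, and Lemma \ref{indep} applies
with $x^*=1$.

To bound $\E f_P(Z_y)$, we choose $S$ from the bottom up. A child $c$ of a light
node is \emph{needy} if $w_c$ is open and, in case $c$ is light, $c\in S$. Put a
light node $v$ in $S$ if $w'_v$ is open or some child of $v$ is needy. The
unserved terminals are then exactly the open terminals $w_v$ of light nodes
$v\notin S$. So $v$ accounts for one unit if $w_v$ or $w'_v$ is open or a child
is needy, and for nothing otherwise.

Let the terminals be open independently with probability $y$. The events just
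listed depend on disjoint sets of terminals, so they are independent. Any child
is needy with probability at most $y$. A relay $c$ is in $S$ only if $w'_c$ or
the designated terminal of its child is open. So it is needy with probability at
most $y(1-(1-y)^2)$, and not needy with probability at least
$(1-y)(1+y(1-y))$. With $a=a_v$ and $\ell=\ell_v$, the share of $v$ in the price
is therefore at most
\[
2p+\int_p^1\Bigl(1-(1-y)^{a+2}\bigl(1+\ell y(1-y)\bigr)\Bigr)\frac{dy}y
=\frac34+\sum_{i=1}^{a+2}\frac{(5/8)^i}i-\ell\,\frac{(5/8)^{a+4}}{a+4}.
\]
For $\ell=0$ and $a=0,1,2,3$ this is at most $1.5704$, $1.6517$, $1.68984$ and
$1.7090$. For every $a$ it is at most $3/4+L<1.73083$. The coefficient of $\ell$
exceeds $0.009$ for $a\le2$. Subtract $1+3\delta=1.642857\ldots$.
\end{proof}

\subsection{Analysis of Phase 2: Three or More Terminals}

Fix a node $v$ with $t=t_v\ge3$. Its final cost is not concave, so a sampled set
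that closes several of its terminals at once can hurt us. We give an explicit
potential for $x\ge3/5$ that allows for all such sets. At $x=3/5$ we replace it
by a submodular majorant, and for smaller $x$ we use Lemma \ref{indep}.

The state of the account is a pair $(j,b)$ with $j=j_v$. If $v$ is heavy, $b$ is
the number of children whose designated terminal is open, and
$g_b(y)=1-(1-y)^b$. If $v$ is fixed, we put $b=0$ and $g_0(y)=1$. In both cases
the running cost is 1 for $j\ge1$, and it is $g_b(1)$ for $j=0$.

For $3/5\le x\le1$, define
\[
d=\frac{1-x^2}2,\qquad
\sigma=\frac1t+\Bigl(\frac12-\frac1t\Bigr)x^{t/(t-1)},\qquad
d'=\max\Bigl(d,\frac x2\Bigr),\qquad s=\max(d,\sigma),
\]
\[
\phi_0=0,\qquad\phi_1=1,\qquad
\phi_j=1+d+(j-2)d'\ \ (2\le j<t),\qquad\phi_t=1+(t-1)s,
\]
\[
h_i(b)=\int_x^1(1-y)^i\,g_b(y)\,\frac{dy}y\ \ (i=0,1,2),\qquad\quad
\Phi(j,b)=\phi_j+h_{\min(j,2)}(b).
\]
At $x=1$ we have $\Phi(j,b)=\theta_t(j)$. We record four facts.

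\smallskip\noindent
(A) \emph{$\Phi(\cdot,b)$ is convex on $\{1,\ldots,t\}$.}
Bernoulli's inequality gives
$\sigma\ge\frac12-\frac{t-2}{2(t-1)}(1-x)\ge\frac x2$, so $d\le d'\le s$. The
increments of $\phi_1,\ldots,\phi_t$ are $d$, then $d'$ repeated $t-3$ times,
and then a number that is at least $d'$. The sequence $h_1,h_2,h_2,\ldots$ is
convex too, because $h_1\ge h_2$.

\smallskip\noindent
(B) \emph{For $2\le j\le t$,}
\[
\frac{\Phi(j,b)-\Phi(1,b)}{j-1}\le s\le\frac12<x
\le1-\int_x^1g_b(y)\,dy=\Phi(1,b)-\Phi(0,b).
\]
The first inequality follows from (A) and $h_2\le h_1$.

\smallskip\noindent
(C) \emph{For $b\ge1$, the increment
$\Delta_i(b)=h_i(b)-h_i(b-1)=\int_x^1(1-y)^{i+b-1}dy$ decreases in both $i$ and
$b$.} We put $\Delta_i(0)=0$.

\smallskip\noindent
(D) Integrating the derivative of $(1-y)^ig_b(y)$ over $[x,1]$ gives
\[
b\Delta_0(b)=g_b(1)+Dh_0(b),\qquad
b\Delta_i(b)+i\bigl(h_i(b)-h_{i-1}(b)\bigr)=Dh_i(b)\quad(i=1,2).
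\]

\begin{lemma}\label{late}
$\Phi$ has weights at all but finitely many $x\in[3/5,1]$.
\end{lemma}

\begin{proof}
In state $(j,b)$, give each open designated terminal of a child the weight
$\Delta_{\min(j,2)}(b)$. Give each open terminal owned by $v$ the weight
\[
\alpha=\Phi(1,b)-\Phi(0,b)\ \mbox{ if $j=1$,}\qquad\quad
\alpha=\frac{\Phi(j,b)-\Phi(1,b)}{j-1}\ \mbox{ if $j\ge2$.}
\]
To check (\ref{w1}), first close the terminals of $X$ that $v$ owns. By (A) and
(B), closing $i$ of them lowers $\Phi$ by at least $i\alpha$. Then close the
others. By (C), each of them lowers $\Phi$ by at least its weight.

For $j\le1$, condition (\ref{w2}) holds with equality by (D). For $j\ge2$ we
have $\frac j{j-1}(h_2-h_1)\ge2(h_2-h_1)$. So by (D) it remains to show that
\begin{equation}\label{ode}
\frac j{j-1}\,(\phi_j-1)\ge1+D\phi_j .
\end{equation}
Note that $Dd=-x^2$. Away from the finitely many times at which a maximum
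switches, $\phi_j$ has one of three forms.

\smallskip\noindent{\bf Case 1:} $\phi_j=1+(j-1)d$. The left side of (\ref{ode})
exceeds the right side by $(j-2)(1+x^2)/2\ge0$.

\noindent{\bf Case 2:} $\phi_j=1+d+(j-2)x/2$ with $d\le x/2$. The left side is
\[
\frac{jx}2-\frac j{j-1}\Bigl(\frac x2-d\Bigr)\ \ge\ \frac{jx}2-x+2d
\ =\ 1-x^2+\frac{(j-2)x}2\ =\ 1+D\phi_j .
\]

\noindent{\bf Case 3:} $j=t$ and $\phi_t=1+(t-1)\sigma$. Both sides equal
$1+(t/2-1)x^{t/(t-1)}$.
\end{proof}

In the rest of this subsection, $\Phi$, $s$ and $h_i$ are evaluated at $x=3/5$.
Define $\widehat\Phi(0,b)=\Phi(0,b)$ and, for $j\ge1$,
\[
\widehat\Phi(j,b)=1+(j-1)s+\frac{t-j}{t-1}\,h_1(b)+\frac{j-1}{t-1}\,h_2(b).
\]
This is the chord of $\Phi(\cdot,b)$ from 1 to $t$, so $\widehat\Phi\ge\Phi$ by
(A). It is concave in $j$ by (B). By (C), its increments in $b$ decrease in both
$b$ and $j$. Hence $\widehat\Phi$ is a submodular function of the set of open
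terminals.

For $x\le3/5$ we use the function of Lemma \ref{indep} with $x^*=3/5$, final
cost $\widehat\Phi$, and the constant $1\ge f_v$ as running cost. For $x>3/5$ we
use $\Phi$. Together they form a potential, with a downward jump at $3/5$.

\begin{lemma}\label{heavy}
With this potential, $e(v)$ is bounded as follows.
\[
\begin{array}{c|ccc|c}
&\multicolumn{3}{c|}{v\mbox{ heavy}}&v\mbox{ heavy or fixed}\\
t_v&a_v=0&a_v=1&a_v=2&\mbox{any }a_v\\\hline
3&-0.058&-0.015&0.023&0.037\\
4&-0.048&-0.013&0.019&0.030\\
5&-0.058&-0.026&0.003&0.013\\
\ge6&-0.058&-0.027&0.001&0.011
\end{array}
\]
\end{lemma}

\begin{proof}
Let $q=p/(3/5)=5/8$. The price is $\ln(8/5)+\E\,\widehat\Phi(j,b)$, where each
terminal is open independently with probability $q$. Put
\[
\omega=\Pr(j=0)=(3/8)^t,\qquad\mu=\E\max(j-1,0)=tq-1+\omega,\qquad
\lambda=\frac\mu{t-1},
\]
and $\bar h_i=\E\,h_i(b)$. Then the price is $\Pi+\Gamma$, where
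\[
\Pi=\ln\tfrac85+1-\omega+\mu s,\qquad
\Gamma=\omega\bar h_0+(1-\omega-\lambda)\bar h_1+\lambda\bar h_2 .
\]
For a heavy node, $\E\,g_b(y)=1-(1-qy)^{a_v}$. This leads to four estimates.
\begin{itemize}
\item If $v$ is heavy and $a_v=0$, then $\Gamma=0$.
\item If $v$ is heavy and $a_v=1$, then
$(\bar h_0,\bar h_1,\bar h_2)=(\frac14,\frac1{20},\frac1{75})$. Call the
resulting value $\Gamma_1$.
\item In all cases $g_b\le1$, so
$(\bar h_0,\bar h_1,\bar h_2)\le
(\ln\frac53,\ \ln\frac53-\frac25,\ \ln\frac53-\frac{12}{25})$.
Call the resulting bound $\Gamma_\infty$.
\item If $v$ is heavy and $a_v=2$, then $\E\,g_b(y)\le\frac{55}{64}$, so
$\Gamma\le\frac{55}{64}\Gamma_\infty$.
\end{itemize}
For $t\le5$ the values, to five decimals, are
\[
\begin{array}{c|cccccc}
t&s&\mu&\Pi&\Gamma_1&\Gamma_\infty&1+\delta+\delta t\\\hline
3&0.41079&0.92773&1.79838&0.04354&0.09481&1.85714\\
4&0.37651&1.51978&2.02245&0.03538&0.07821&2.07143\\
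5&0.35842&2.13242&2.22689&0.03194&0.07114&2.28571
\end{array}
\]
and they give the first three rows.

Now let $t\ge6$. We have $d=0.32$ and $0.6^{1/(t-1)}\le1-0.4/t$, so
\[
\sigma\le0.3+\frac{0.28}t+\frac{0.24}{t^2}\le0.32+\frac{0.2}t .
\]
Thus $s\le0.32+0.2/t$, and
$\Pi\le\ln\frac85+1+(tq-1)s\le1.27501+0.2t-0.2/t$. Therefore
\[
\Pi-(1+\delta+\delta t)\le0.06073-\frac t{70}-\frac{0.2}t\le-0.0583,
\]
because the middle expression decreases for $t\ge6$. Moreover $\omega\le0.003$
and $\lambda\ge0.55$, so $\Gamma\le0.003\,\bar h_0+0.45\,\bar h_1+0.55\,\bar h_2$.
This gives $\Gamma_1\le0.0306$ and $\Gamma_\infty\le0.0684$, and the last row
follows.
\end{proof}

\subsection{The Total Balance}

\begin{lemma}\label{sum}
$\sum_ve(v)\le0$.
\end{lemma}

\begin{proof}
We move some excess between neighbors. A relay passes $0.009$ to its parent. A
node that owns no terminal takes $0.1$ from its parent. If $o_v$ is the number
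of children of $v$ that own no terminal, the adjusted excess is
\[
\bar e(v)=e(v)+0.009\bigl(\ell_v-[v\mbox{ is a relay}]\bigr)
+0.1\bigl([t_v=0]-o_v\bigr).
\]
We claim that $\bar e(v)\le0.048\,(a_v-1)$ for every node $v$. Write $a=a_v$.

\smallskip\noindent{\bf Case 1:} $t_v\le1$. By (\ref{fixed}),
$\bar e(v)\le-0.072+0.009a$.

\noindent{\bf Case 2:} $v$ is fixed and $t_v\ge2$. Then $o_v\ge1$ and
$\ell_v\le a-1$. By (\ref{fixed}) and Lemma \ref{heavy}, $e(v)\le0.088$. So
$\bar e(v)\le-0.012+0.009(a-1)$.

\noindent{\bf Case 3:} $v$ is light. By Lemma \ref{light}, $\bar e(v)$ is at
most $-0.072$, $0$, $0.047$ and $0.094$ for $a=0,1,2,3$. It is at most
$0.088+0.009a$ for $a\ge4$.

\noindent{\bf Case 4:} $v$ is heavy. By Lemma \ref{heavy}, $\bar e(v)$ is at
most $-0.048$, $-0.004$ and $0.041$ for $a=0,1,2$. It is at most $0.037+0.009a$
for $a\ge3$.
\smallskip

In each case the claim holds. The child relation splits the nodes into rooted
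trees, and $\sum(a_v-1)=-1$ on each of them. Within one tree all the transfers
cancel, except for those of its highest node. So on each tree
$\sum e(v)\le\sum\bar e(v)+0.009\le-0.039$.
\end{proof}

By Lemma \ref{sum}, the sum of all prices is at most
\[
\sum_v(1+\delta+\delta t_v)\le(1+\delta)\Bigl(m-n+\frac mk\Bigr)+\delta n
=(1+\delta)\Bigl(m+\frac mk\Bigr)-n .
\]
For a given $k$ the accounts have finitely many possible shapes, so the
boundedness assumption of Lemma \ref{pay} holds. Apply that lemma with
$\gamma=3m/k$, as Lemma \ref{lp} allows. By Lemma \ref{final}, the final costs
pay for Phase 3. By Lemma \ref{conn}, the cost of the solution exceeds the
number of bought connectors by at most $n$. Since $1+\delta+3L<5$, the expected
cost is at most
\[
\Bigl(\frac{17}{14}+\frac5k+\frac{C_k}N\Bigr)\,m,
\]
where $C_k$ depends only on $k$. The best of the $Q^{2N}$ runs is no worse than
the expectation. Choosing first $k$ and then $N$ large enough, we obtain our
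result.

\begin{theorem}
For every fixed $\varepsilon>0$, the Steiner Tree Problem with distances 1 and 2
has a deterministic polynomial time algorithm with approximation ratio
$17/14+\varepsilon$. In particular, it has one with ratio $1.215$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BKZ} P.~Berman, M.~Karpinski and A.~Zelikovsky,
\emph{1.25 approximation algorithm for the Steiner tree problem with distances
one and two}, arXiv:0810.1851 (2008); also in Proc.\ WADS 2009.

\bibitem{BP} M.~Bern and P.~Plassmann,
\emph{The Steiner problem with edge lengths 1 and 2},
Inform.\ Process.\ Lett.\ 32 (1989), 171--176.

\bibitem{BGRS} J.~Byrka, F.~Grandoni, T.~Rothvo{\ss} and L.~Sanit\`a,
\emph{Steiner tree approximation via iterative randomized rounding},
J.~ACM 60 (2013), article 6.

\bibitem{DF} R.~Duh and M.~F\"urer,
\emph{Approximation of $k$-set cover by semi-local optimization},
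Proc.\ STOC 1997, 256--264.

\bibitem{GS} H.~N.~Gabow and M.~Stallmann,
\emph{An augmenting path algorithm for linear matroid parity},
Combinatorica 6 (1986), 123--150.

\bibitem{H} M.~M.~Halld\'orsson,
\emph{Approximating $k$-set cover and complementary graph coloring},
Proc.\ IPCO 1996, 118--131.

\bibitem{L} L.~Lov\'asz,
\emph{Matroid matching and some applications},
J.~Combin.\ Theory Ser.~B 28 (1980), 208--236.

\bibitem{PS} H.~J.~Pr\"omel and A.~Steger,
\emph{A new approximation algorithm for the Steiner tree problem with
performance ratio 5/3}, J.~Algorithms 36 (2000), 89--101.

\bibitem{RZ} G.~Robins and A.~Zelikovsky,
\emph{Tighter bounds for graph Steiner tree approximation},
SIAM J.~Discrete Math.\ 19 (2005), 122--134.

\bibitem{TZ} V.~Traub and R.~Zenklusen,
\emph{Local search for weighted tree augmentation and Steiner tree},
Proc.\ SODA 2022.

\end{thebibliography}

\end{document}
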